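\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fln}{{\mathbb F}\ell_n}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\hS}{\widehat S_n}
\newcommand{\bd}{\overline\delta}
\DeclareMathOperator{\pos}{pos}

\title[Grassmannian classes in quantum $K$-theory]{Quantum $K$-theoretic products with\\ Grassmannian classes on the flag manifold}
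\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the product of a Schubert class with an arbitrary class pulled back from a Grassmannian in the equivariant quantum $K$-theory of the flag manifold. The terms are indexed by an explicit set of affine permutations, each Schubert class occurs with at most one monomial in the quantum parameters, and each coefficient is a classical Euler characteristic on a positroid variety. This extends the quantum-to-classical theorem of Leung and Li to $K$-theory. We also show that the most direct $K$-theoretic translation of their reduction is false.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{quantum-to-classical theorem} computes the structure constants of a quantum product, which are defined using spaces of rational curves, by intersection theory on a homogeneous space. For the manifold $\Fln$ of complete flags in $\CC^n$, the basic result of this kind is due to Leung and Li~\cite{LL}. It says that if one of two Schubert classes is pulled back from a Grassmannian, then every coefficient in their product in quantum cohomology is a structure constant of ordinary cohomology. We solve the corresponding problem for the quantum $K$-theory of Givental and Lee~\cite{Giv,Lee}.

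There are many results in this direction. Buch, Kresch, and Tamvakis computed the Gromov--Witten invariants of Grassmannians on two-step flag manifolds~\cite{BKT}, and Buch and Mihalcea extended this to equivariant $K$-theory~\cite{BM}. Knutson, Lam, and Speyer related these invariants to positroid varieties~\cite{KLS}, and Buch \emph{et al.}\ did so in $K$-theory for all cominuscule spaces~\cite{BCMP}. Huang and Li made the theorem of Leung and Li equivariant~\cite{HuLi}, and Samuel allowed a second set of equivariant parameters~\cite{Sa1}. Benedetti \emph{et al.}\ combined it with Postnikov's cyclic symmetry~\cite{Po1} to multiply by hook classes and power sums~\cite{BBCSS}.

In the quantum $K$-theory of $\Fln$, the explicit formulas that we know of concern special classes. Lenart, Naito, and Sagaki gave a Chevalley formula~\cite{LNS}. Naito and Sagaki gave a Pieri formula~\cite{NS}, and Li and Song proposed reducing such products to classical ones by cyclic symmetry~\cite{LS}. Fan \emph{et al.}\ recently proved an equivariant Pieri formula~\cite{FGLX}, and Samuel gave a version with a second set of parameters~\cite{Sa2}.

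Our main result (Theorem~\ref{T:main}) treats every class $\gamma$ from a Grassmannian. The terms of $\cO^u\star\gamma$ are indexed by the bounded affine permutations $f$ whose inversions are compatible with $u$. The coefficient for $f$ is the Euler characteristic of $\gamma$ twisted by the ideal sheaf of an explicit part of the boundary of the positroid variety $\Pi_f$. This identifies exactly which terms occur in these products and in which quantum degree (Corollary~\ref{C:support}), and it expresses every coefficient in the ordinary $K$-theory of $\Fln$ (Corollary~\ref{C:classical}).

Section~\ref{S:classical} introduces positroid varieties and the permutations that index our formula. In Section~\ref{S:quantum} we state the formula, deduce it from two results that are proved later, and draw its consequences. Section~\ref{S:sorting} proves the first of these (Lemma~\ref{L:sorting}), which is combinatorial. Section~\ref{S:operators} proves the second (Theorem~\ref{T:operator}), which writes quantum multiplication by $\gamma$ in terms of affine Demazure operators.

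In cohomology, a nonzero coefficient of the class indexed by $w$ in such a product depends on $u$ and $w$ only through $wu^{-1}$, see~\cite{BS} and~\cite[Thm.~4.6]{BBCSS}. In $K$-theory, the permutation $wu^{-1}$ still determines $\Pi_f$, apart from the treatment of its fixed points, but the relevant part of the boundary depends on $u$. Some of the boundaries that arise in quantum products do not arise in any classical product with the same $wu^{-1}$. For this reason the reduction of Leung and Li, in the form~\cite[Lem.~4.4]{BBCSS}, fails in $K$-theory already for $n=4$ (Proposition~\ref{P:counter}).

\begin{remark}
The idea that quantum multiplication is given by elements of an affine nil-Hecke ring is due to Peterson. It was developed in $K$-theory by Lam, Schilling, and Shimozono~\cite{LSS} and by Kato~\cite{Kato}. Theorem~\ref{T:operator} is the identity one expects from combining their work with the comparison of positroid and affine Schubert classes by He and Lam~\cite{HL}. Our proof is direct and does not quote that comparison. Its strategy, which is to check that two expressions obey the same recursions under left operators, is also the one used for the Pieri formula in~\cite{FGLX}.
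\end{remark}

\section{Positroid varieties in (classical) $K$-theory}\label{S:classical}

We work over $\CC$. For background on the $K$-theory of flag manifolds, see~\cite{Br}.

\subsection{$K$-theory of the flag manifold}

Write $[n]\coloneqq\{1,\dots,n\}$ and let $V$ have basis $e_1,\dots,e_n$. Let $T$, $B$, and $B^-$ be the diagonal, upper triangular, and lower triangular subgroups of $GL(V)$. The representation ring of $T$ is $R\coloneqq\ZZ[t_1^{\pm1},\dots,t_n^{\pm1}]$, where $t_a$ is the character of $\CC e_a$. Let $F$ be its field of fractions. We write $\chi$ for the equivariant Euler characteristic, which takes values in $R$.

For $u\in S_n$, let $\cO^u,\cO_u\in K_T(\Fln)$ be the classes of the structure sheaves of the Schubert varieties $X^u\coloneqq\overline{B^-uB/B}$ and $X_u\coloneqq\overline{BuB/B}$. The classes $\cO^u$ form an $R$-basis.

Fix $1\le k<n$. Let $\Gr$ be the Grassmannian of $k$-planes in $V$ and $\pi\colon\Fln\to\Gr$ the projection. For a $k$-subset $I\subset[n]$, the \emph{Grassmannian permutation} $v_I$ lists $I$ in increasing order and then its complement in increasing order. Set $Y^I\coloneqq\pi(X^{v_I})$ and $Y_I\coloneqq\pi(X_{v_I})$, with classes $\cO^I$ and $\cO_I$. Then $\pi^*\cO^I=\cO^{v_I}$. Writing $J\le I$ when $Y_J\subseteq Y_I$, we have
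\begin{equation}\label{E:pairing}
 \chi(\cO_I\cdot\cO^J)\ =\ \begin{cases}1&\text{if }J\le I,\\0&\text{otherwise.}\end{cases}
\end{equation}

Permutation matrices give the \emph{left action} of $S_n$ on $K_T(\Fln)$ and $K_T(\Gr)$. It satisfies $\sigma[\cO_Z]=[\cO_{\sigma Z}]$ and $\sigma t_a=t_{\sigma(a)}$. For $1\le i<n$, let $s_i\coloneqq(i,i{+}1)$ and define the \emph{left Demazure operator}
\begin{equation}\label{E:delta}
 \delta_i\ \coloneqq\ \kappa_i+(1-\kappa_i)s_i\,,\qquad\text{where}\quad \kappa_i\coloneqq\frac1{1-t_{i+1}/t_i}\,.
\end{equation}
Note that $s_i(\kappa_i)=1-\kappa_i$. By~\cite{MNS},
\begin{equation}\label{E:deltaO}
 \delta_i\cO^u\ =\ \begin{cases}\cO^{s_iu}&\text{if }u^{-1}(i{+}1)<u^{-1}(i),\\ \cO^u&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Affine permutations}

Let $\hS$ be the group of bijections $f\colon\ZZ\to\ZZ$ with $f(a{+}n)=f(a)+n$. We write $f=[f(1),\dots,f(n)]$. This group contains $S_n$, the shift $\tau\colon a\mapsto a{+}1$, and the simple reflections $s_i$ for $i\in\ZZ/n\ZZ$, and we have $\tau s_i\tau^{-1}=s_{i+1}$.

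An \emph{inversion} of $f$ is a pair $(a,b)$ with $a<b$ and $f(a)>f(b)$, taken up to adding a multiple of $n$ to both entries. The number of inversions is the length $\ell(f)$, and $f$ has a reduced expression $s_{i_1}\dotsb s_{i_{\ell(f)}}\tau^m$. In the \emph{Bruhat order}, $g\le f$ if $g$ is obtained from this expression by deleting some simple reflections. We have $fs_i<f$ if and only if $f(i)>f(i{+}1)$, and $s_if<f$ if and only if $f^{-1}(i)>f^{-1}(i{+}1)$. See~\cite[Sect.~8.3]{BB}.

Call $f$ \emph{bounded} if $a\le f(a)\le a{+}n$ for all $a$ and $\sum_{a\in[n]}(f(a)-a)=n(n{-}k)$. Let $\cB$ be the set of bounded permutations. If $f\in\cB$, then
\begin{equation}\label{E:balls}
 \#\{b\le a\mid f(b)>a\}\ =\ n-k\qquad\text{for every }a\in\ZZ\,,
\end{equation}
since the left side is independent of $a$ and its sum over $a\in[n]$ is $\sum_{a\in[n]}(f(a)-a)$.

\subsection{Positroid varieties}

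Give the space $V[z,z^{-1}]$ the basis $\{e_a\mid a\in\ZZ\}$, where $e_{a+n}=ze_a$. Let $V_{\ge a}$, $V_{\le b}$, and $V_{[a,b]}$ be the spans of the basis vectors with the indicated indices. For $H\in\Gr$, let $M_H\subset V[z,z^{-1}]$ consist of those elements whose value at $z=1$ lies in $H$. Define $f_H(a)$ to be the least $b$ such that $e_a$ appears in some element of $M_H\cap V_{[a,b]}$. Counting the possible lowest terms gives
\begin{equation}\label{E:rank}
 \dim (M_H\cap V_{[a,b]})\ =\ \#\{a'\ge a\mid f_H(a')\le b\}\,.
\end{equation}
The function $f_H$ is the bounded permutation that~\cite{KLS} associates to the images of $e_1,\dots,e_n$ in $V/H$. For $f\in\cB$, the \emph{positroid variety} $\Pi_f$ is the closure of $\Pi_f^\circ\coloneqq\{H\mid f_H=f\}$. Set $P_f\coloneqq[\cO_{\Pi_f}]\in K_T(\Gr)$, and set $P_f\coloneqq0$ when $f$ is not bounded. We use the following results of Knutson, Lam, and Speyer.

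\begin{proposition}[\cite{KLS,KLS2}]\label{P:KLS}\
\begin{enumerate}
\item The set $\cB$ is a lower order ideal in the Bruhat order. For $f\in\cB$, the variety $\Pi_f$ is irreducible of codimension $\ell(f)$, and it is the union of the $\Pi_g^\circ$ for $g\in\cB$ with $g\ge f$.
\item Positroid varieties are normal.
\item The scheme-theoretic intersection of two reduced unions of positroid varieties is reduced.
\item For each $f\in\cB$ there exist $x_f\le y_f$ in $S_n$ such that $\Pi_f=\pi(X^{x_f}\cap X_{y_f})$ and $P_f=\pi_*(\cO^{x_f}\cdot\cO_{y_f})$.
\end{enumerate}
\end{proposition}

Statement (3) is a consequence of the compatible Frobenius splitting of positroid varieties. Define classes $\xi_g\in K_T(\Gr)$ for $g\in\cB$ by the triangular system $P_f=\sum_{g\ge f}\xi_g$.

\begin{lemma}\label{L:union}
If $Z$ is a reduced union of positroid varieties, then $[\cO_Z]=\sum_{\Pi_g\subseteq Z}\xi_g$.
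\end{lemma}

\begin{proof}
This is the definition when $Z$ is irreducible, and it is trivial when $Z$ is empty. Otherwise $Z=Z_1\cup Z_2$ for smaller unions $Z_1,Z_2$, and $[\cO_Z]=[\cO_{Z_1}]+[\cO_{Z_2}]-[\cO_{Z_1\cap Z_2}]$. By Proposition~\ref{P:KLS}, $Z_1\cap Z_2$ is also a reduced union of positroid varieties. The result follows by induction on the number of strata in $Z$.
\end{proof}

\subsection{Admissible permutations}

For $y\in\hS$ and $a\in\ZZ$, the \emph{position} $\pos_y(a)$ is the index $j\in[n]$ with $y(j)\equiv a \pmod n$. Let $u\in S_n$. We say that $f\in\hS$ is \emph{$u$-admissible} if
\[
 \pos_u(b)\ <\ \pos_u(a)\qquad\text{for every inversion $(a,b)$ of $f$.}
\]
Write $\cA(u)$ for the set of bounded $u$-admissible permutations. If we draw a bounded $f$ as a collection of arcs $[a,f(a)]$ on a circle, then the condition says that whenever one arc is nested in another, $u$ lists the starting point of the inner arc first.

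For $f\in\cA(u)$, define the reduced subscheme
\[
 \partial_u\Pi_f\ \coloneqq\ \bigcup_{g\in\cA(u),\ g>f}\Pi_g\,,
\]
and let $\cI_{u,f}\coloneqq P_f-[\cO_{\partial_u\Pi_f}]$ be the class of its ideal sheaf in $\Pi_f$. We also associate to $f$ a permutation $w=w(u,f)\in S_n$ and a degree $d=d(u,f)=(d_1,\dots,d_{n-1})$. Setting $d_0\coloneqq0$, these are determined by
\begin{equation}\label{E:wd}
 f(u(j))\ =\ \begin{cases} w(j)+n(d_j-d_{j-1})&\text{if }1\le j\le k,\\ w(j)+n(d_j-d_{j-1}+1)&\text{if }k<j\le n.\end{cases}
\end{equation}
Summing over $j$ shows that $d_n=0$.

\begin{lemma}\label{L:degree}
Let $f\in\cA(u)$, $w=w(u,f)$, and $d=d(u,f)$. Then
\begin{equation}\label{E:degree}
 d_j-d_{j-1}\ =\ \begin{cases} \phantom{-}1&\text{if }j\le k\text{ and }w(j)<u(j),\\ -1&\text{if }j>k\text{ and }w(j)>u(j),\\ \phantom{-}0&\text{otherwise.}\end{cases}
\end{equation}
In particular, $d\in\NN^{n-1}$, and both $d$ and $f$ are determined by $u$ and $w$.
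\end{lemma}

\begin{proof}
Set $a\coloneqq u(j)$. As $f$ is bounded, $f(a)=w(j)$ if $w(j)>a$ and $f(a)=w(j)+n$ if $w(j)<a$. This gives~\eqref{E:degree} when $w(j)\ne a$. When $w(j)=a$, we must show that $f(a)=a$ forces $j\le k$ and that $f(a)=a{+}n$ forces $j>k$.

Suppose that $f(a)=a$. By~\eqref{E:balls}, there are $n{-}k$ integers $b$ with $a{-}n<b<a$ and $f(b)>a$. Each gives an inversion $(b,a)$. Thus $n{-}k$ positions exceed $j$, and $j\le k$.

Suppose that $f(a)=a{+}n$. By~\eqref{E:balls}, exactly $n{-}k$ of the integers $b$ with $a<b\le a{+}n$ have $f(b)>a{+}n$. Each of the other $k$ gives an inversion $(a,b)$. Thus $k$ positions precede $j$, and $j>k$.

By~\eqref{E:degree}, the sequence $d_0,\dots,d_n$ weakly increases and then weakly decreases. As $d_0=d_n=0$, it is nonnegative.
\end{proof}

\section{Grassmannian classes in quantum $K$-theory}\label{S:quantum}

\subsection{Quantum $K$-theory of the flag manifold}

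The (small) equivariant quantum $K$-theory of $\Fln$ is a commutative deformation of $K_T(\Fln)$ with parameters $q_1,\dots,q_{n-1}$~\cite{Giv,Lee,BM}. Its structure constants $N^{w,d}_{u,v}\in R$ are defined by
\[
 \cO^u\star\cO^v\ =\ \sum_{w\in S_n,\ d\in\NN^{n-1}}N^{w,d}_{u,v}\,q^d\cO^w\,,
\]
and those with $d=0$ are the structure constants of $K_T(\Fln)$. This sum is finite~\cite{ACT,Kato}, so we may take $QK_T(\Fln)$ to be the free $R[q_1,\dots,q_{n-1}]$-module on the $\cO^u$. Setting every $t_a=1$ gives the non-equivariant ring.

We need only two further properties of $\star$. Let $c\coloneqq(1,2,\dots,n)$ be the long cycle in $S_n$.

\begin{proposition}\label{P:inputs}\
\begin{enumerate}
\item \emph{(\cite{MNS})} The left action of $S_n$, extended so as to fix each $q_i$, is by ring automorphisms of $QK_T(\Fln)$.
\item \emph{(Seidel product formula, \cite{IKN}, see also~\cite{FGLX})} If $w\in S_n$ and $m=w^{-1}(n)$, then
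\[
 \cO^c\star c(\cO^w)\ =\ q_mq_{m+1}\dotsb q_{n-1}\,\cO^{cw}\,.
\]
\end{enumerate}
\end{proposition}

\subsection{The product formula}

\begin{theorem}\label{T:main}
Let $u\in S_n$ and $\gamma\in K_T(\Gr)$. Then
\[
 \cO^u\star\pi^*\gamma\ =\ \sum_{f\in\cA(u)}\chi(\gamma\cdot\cI_{u,f})\ q^{d(u,f)}\,\cO^{w(u,f)}\,,
\]
and the permutations $w(u,f)$ in this sum are distinct.
\end{theorem}

We deduce this from Lemma~\ref{L:sorting} and Theorem~\ref{T:operator}, whose proofs occupy the last two sections.

\begin{proof}
By Lemma~\ref{L:sorting}, for each $g\in\cB$ there is a greatest $u$-admissible permutation $g^\flat\le g$. It is bounded by Proposition~\ref{P:KLS}(1). Theorem~\ref{T:operator} states that
\[
 \cO^u\star\pi^*\gamma\ =\ \sum_{g\in\cB}\chi(\gamma\cdot\xi_g)\ q^{d(u,g^\flat)}\,\cO^{w(u,g^\flat)}\,.
\]
Fix $f\in\cA(u)$. We have $g^\flat=f$ if and only if $g\ge f$ and there is no $f'\in\cA(u)$ with $f<f'\le g$. Equivalently, $\Pi_g$ lies in $\Pi_f$ but not in $\partial_u\Pi_f$. By Lemma~\ref{L:union}, the sum of $\xi_g$ over these $g$ is $\cI_{u,f}$. The last statement is part of Lemma~\ref{L:degree}.
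\end{proof}

For Pieri classes, the degree~\eqref{E:degree} was found in~\cite{FGLX}. It is the same for every Grassmannian class.

\begin{corollary}\label{C:support}
Let $u,w\in S_n$ and $d\in\NN^{n-1}$. The following are equivalent.
\begin{enumerate}
\item $N^{w,d}_{u,v_I}\ne0$ for some $k$-subset $I$.
\item The non-equivariant specialization of $N^{w,d}_{u,v_I}$ is nonzero for some $k$-subset $I$.
\item With $d_0=d_n=0$, the permutation $f$ defined by~\eqref{E:wd} is bounded and $u$-admissible.
\end{enumerate}
When these hold, $d$ is given by~\eqref{E:degree}. Thus for given $u$, $w$, and $k$, at most one degree $d$ occurs.
\end{corollary}

\begin{proof}
Clearly (2) implies (1), and (1) implies (3) by Theorem~\ref{T:main}. Assume (3). When the codimension of $Y^I$ equals $\dim\Pi_f$, the non-equivariant value of $\chi(\cO^I\cdot\cI_{u,f})$ is the intersection number of $Y^I$ with $\Pi_f$, as $\partial_u\Pi_f$ has smaller dimension. Since the homology class of $\Pi_f$ is nonzero, one of these numbers is nonzero.
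\end{proof}

Let $\mu_u$ be the M\"obius function of $\cA(u)$ under the Bruhat order.

\begin{corollary}\label{C:classical}
Let $f\in\cA(u)$, $w=w(u,f)$, and $d=d(u,f)$. For every $k$-subset $I$,
\[
 N^{w,d}_{u,v_I}\ =\ \sum_{g\in\cA(u),\ g\ge f}\mu_u(f,g)\ \chi\bigl(\cO^{x_g}\cdot\cO_{y_g}\cdot\cO^{v_I}\bigr)\,,
\]
where the products on the right are taken in $K_T(\Fln)$.
\end{corollary}

\begin{proof}
If $f\in\cA(u)$ and $h\in\cB$, then $h\ge f$ if and only if $h^\flat\ge f$. Grouping the terms of $P_f=\sum_{h\ge f}\xi_h$ according to $g=h^\flat$ gives $P_f=\sum_{g\in\cA(u),\,g\ge f}\cI_{u,g}$. Now apply M\"obius inversion, Proposition~\ref{P:KLS}(4), and the projection formula.
\end{proof}

\begin{example}
The permutation $f=\tau^{n-k}$ has no inversions, so it lies in $\cA(u)$ for every $u$. Here $\Pi_f=\Gr$ and $w(u,f)=c^{n-k}u$. Each $\Pi_{fs_i}$ is a Pl\"ucker hyperplane section, and $fs_i$ is $u$-admissible if and only if $\pos_u(i{+}1)<\pos_u(i)$. Let $m$ be the number of such $i\in\ZZ/n\ZZ$. Any $g\in\cA(u)$ other than $f$ has an inversion $(i,i{+}1)$, and then $fs_i$ is $u$-admissible and $g\ge fs_i$. Thus $\partial_u\Gr$ is a union of $m$ hyperplane sections.

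Consequently, the non-equivariant coefficient of $q^{d(u,f)}\cO^{c^{n-k}u}$ in $\cO^u\star\cO^{v_I}$ is the value at $-m$ of the Hilbert polynomial of $Y^I$.\hfill$\diamond$
\end{example}

\subsection{Comparison with the reduction of Leung and Li}

In this subsection, all constants are non-equivariant. The cohomological reduction is stated in~\cite[Lem.~4.4]{BBCSS} as follows. Suppose that the term indexed by $(w,d)$ occurs in the product of the class of $u$ with a Grassmannian class. Then there is one pair $x,y\in S_n$ with $yx^{-1}=wu^{-1}$ such that, for every $v_I$ of the relevant length, the quantum constant for $(u,v_I,w,d)$ equals the classical constant for $(x,v_I,y)$. No such pair need exist in $K$-theory.

\begin{proposition}\label{P:counter}
Let $n=4$, $k=2$, $u=1423$, $w=3142$, and $d=(0,1,0)$. For the two Grassmannian permutations of length two, we have
\[
 N^{w,d}_{u,1423}\ =\ -1\qquad\text{and}\qquad N^{w,d}_{u,2314}\ =\ 0\,.
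\]
However, $N^{y,0}_{x,1423}=N^{y,0}_{x,2314}$ for all $x,y\in S_4$ with $yx^{-1}=wu^{-1}$.
\end{proposition}

\begin{proof}
The only bounded permutation congruent to $wu^{-1}$ modulo $4$ is $f=[3,4,6,5]$. Its only inversion is $(3,4)$. Thus $f\in\cA(u)$, and~\eqref{E:wd} gives $w(u,f)=w$ and $d(u,f)=d$. The variety $\Pi_f$ is the threefold of $2$-planes that meet $\langle e_1,e_4\rangle$.

A general translate of $Y^{\{1,4\}}$ consists of the $2$-planes containing a general vector, and a general translate of $Y^{\{2,3\}}$ consists of the $2$-planes in a general hyperplane. These meet $\Pi_f$ in lines $L$ and $L'$, respectively, which avoid all positroid varieties of dimension less than two. There are five positroid surfaces $\Pi_g\subset\Pi_f$. We list them with the number of points in which they meet $L$ and $L'$.
\[
\begin{array}{c|c|c|l|c|c}
 &g&\text{inversions}&\text{condition on }H\in\Pi_f&L&L'\\\hline
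 1&[4,3,6,5]&(1,2),\,(3,4)&H\cap\langle e_2,e_3\rangle\ne0&1&1\\
 2&[3,6,4,5]&(2,3),\,(2,4)&H\subset\langle e_1,e_3,e_4\rangle&0&1\\
 3&[2,4,7,5]&(3,4),\,(3,5)&H\subset\langle e_1,e_2,e_4\rangle&0&1\\
 4&[3,5,6,4]&(2,4),\,(3,4)&e_4\in H&1&0\\
 5&[1,4,6,7]&(3,5),\,(4,5)&e_1\in H&1&0
\end{array}
\]
Products in $K$-theory are computed by intersecting general translates. By Theorem~\ref{T:main}, the two constants are $1-\#(L\cap\partial_u\Pi_f)$ and $1-\#(L'\cap\partial_u\Pi_f)$. The $u$-admissible rows are $3,4,5$, which gives the values $-1$ and $0$.

Now suppose that $yx^{-1}=wu^{-1}$. By Theorem~\ref{T:main}, both classical constants vanish unless $f\in\cA(x)$ and $d(x,f)=0$. These conditions say that $4$ precedes $3$ in $x$ and that $\{x(1),x(2)\}=\{1,2\}$. If $x=1243$, the admissible rows are $3,5$ and both constants are $0$. If $x=2143$, they are $1,3,5$ and both constants are $-1$.
\end{proof}

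\begin{remark}
We do not know whether a single classical pair $x,y$ can always be found once the condition on $yx^{-1}$ is dropped. Also, like the theorem of Leung and Li, Theorem~\ref{T:main} is a reduction to classical geometry. It is not a cancellation-free combinatorial rule for the coefficients.\hfill$\diamond$
\end{remark}

\section{Sorting operators}\label{S:sorting}

We extend~\eqref{E:deltaO} to affine permutations. Consider the free abelian group with basis $\{\langle y\rangle\mid y\in\hS\}$. Define $\tau\langle y\rangle\coloneqq\langle\tau y\rangle$, and for $i\in\ZZ/n\ZZ$ define
\begin{equation}\label{E:sort}
 \delta_i\langle y\rangle\ \coloneqq\ \begin{cases}\langle s_iy\rangle&\text{if }\pos_y(i{+}1)<\pos_y(i),\\ \langle y\rangle&\text{otherwise.}\end{cases}
\end{equation}
Then $\tau\delta_i\tau^{-1}=\delta_{i+1}$. We will compare these operators with the following ones. The statement is standard for Coxeter groups~\cite{He}, and it passes to $\hS$ because $\tau$ permutes the simple reflections.

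\begin{proposition}\label{P:Hecke}
The maps $x\mapsto\min(x,s_ix)$ on $\hS$ are idempotent and satisfy the braid relations. Applying them, together with left multiplication by $\tau$, along a reduced expression for $g$ sends $x$ to the least element of $\{hx\mid h\le g\}$. Similarly, $\{xh^{-1}\mid h\le g\}$ has a least element.
\end{proposition}

For $y\in\hS$ and $M\in\NN$, define $y_M\in\hS$ by $y_M(j)\coloneqq y(j)-nMj$ for $j\in[n]$. Then $(gy)_M=g\,y_M$ and $y_M^{-1}(a)=y^{-1}(a)+nM\pos_y(a)$. Hence for $y$ in any fixed finite set and $M$ sufficiently large,
\begin{equation}\label{E:large}
 s_iy_M<y_M\quad\Longleftrightarrow\quad\pos_y(i{+}1)<\pos_y(i)\,.
\end{equation}
Thus the $\delta_i$ are idempotent and satisfy the braid relations. The operators $\bd_i\coloneqq\delta_i-1$ then satisfy the braid relations and $\bd_i^{\,2}=-\bd_i$. For a reduced expression $g=s_{i_1}\dotsb s_{i_r}\tau^m$, set $\delta_g\coloneqq\delta_{i_1}\dotsb\delta_{i_r}\tau^m$ and $\bd_g\coloneqq\bd_{i_1}\dotsb\bd_{i_r}\tau^m$. We have the familiar identity
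\begin{equation}\label{E:interval}
 \delta_g\ =\ \sum_{h\le g}\bd_h\,.
\end{equation}
It follows by induction on $\ell(g)$ from the lifting property of the Bruhat order, as $\delta_i\bd_h$ equals $\bd_h+\bd_{s_ih}$ if $s_ih>h$ and vanishes otherwise.

\begin{lemma}\label{L:sorting}
Let $u\in S_n$ and $g\in\hS$. There is a greatest $u$-admissible permutation $g^\flat\le g$, and $\delta_g\langle u\rangle=\langle g^\flat u\rangle$.
\end{lemma}

\begin{proof}
Define $g^\flat$ by $\delta_g\langle u\rangle=\langle g^\flat u\rangle$. Place at each integer $a$ a token labeled $\pos_u(a)$, and apply the factors of $\delta_g$ in turn. The operator $\tau$ shifts all the tokens. The operator $\delta_i$ exchanges the tokens at $i$ and $i{+}1$ (periodically) when their labels decrease, and otherwise it does nothing. Two tokens that have been exchanged have increasing labels, so they are never exchanged again. Thus the factors that act form a reduced expression for $g^\flat$, and the inversions of $g^\flat$ are the exchanged pairs. This shows that $g^\flat\le g$ and that $g^\flat$ is $u$-admissible.

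If $g$ is itself $u$-admissible, then every factor acts. Indeed, if all earlier factors have acted, then the two tokens compared by the next factor form an inversion of $g$. In this case $g^\flat=g$.

Now let $f\le g$ be $u$-admissible. Set $x\coloneqq u_M$ with $M$ large. By~\eqref{E:large} and the preceding paragraph, $\ell(fx)=\ell(x)-\ell(f)$. By~\eqref{E:large} and Proposition~\ref{P:Hecke}, $g^\flat x$ is the least element of $\{hx\mid h\le g\}$, so that $g^\flat x\le fx$.

Consider the set $\{xh^{-1}\mid h\le fx\}$. It contains $f^{-1}$, and all its elements have length at least $\ell(x)-\ell(fx)=\ell(f)$. Hence its least element is $f^{-1}$. Taking $h=g^\flat x$ gives $f^{-1}\le(g^\flat)^{-1}$, and so $f\le g^\flat$.
\end{proof}

Let $e$ be the identity permutation. For $g\in\hS$, let $g^\uparrow$ be obtained by sorting $[g(1),\dots,g(n)]$ into increasing order.

\begin{lemma}\label{L:identity}
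For every $g\in\hS$, we have $\delta_g\langle e\rangle=\langle g^\uparrow\rangle$.
\end{lemma}

\begin{proof}
We have $g=g^\uparrow\sigma$ with $\sigma\in S_n$ and $\ell(g)=\ell(g^\uparrow)+\ell(\sigma)$. As $\delta_1,\dots,\delta_{n-1}$ fix $\langle e\rangle$, we may assume that $g=g^\uparrow$. An inversion of $g$ then has the form $(a,b{+}mn)$ with $a,b\in[n]$ and $m\ge1$. This forces $g(b)<g(a)$, and so $b<a$. Thus $g$ is $e$-admissible, and Lemma~\ref{L:sorting} applies.
\end{proof}

\section{Quantum multiplication by left operators}\label{S:operators}

This section is devoted to the following identity.

\begin{theorem}\label{T:operator}
Let $u\in S_n$ and $\gamma\in K_T(\Gr)$. With $g^\flat$ as in Lemma~\ref{L:sorting},
\[
 \cO^u\star\pi^*\gamma\ =\ \sum_{g\in\cB}\chi(\gamma\cdot\xi_g)\ q^{d(u,g^\flat)}\,\cO^{w(u,g^\flat)}\,.
\]
\end{theorem}

In Section~\ref{SS:cyclic} we use the Seidel product formula to realize the sorting operators on quantum $K$-theory. In Section~\ref{SS:bridges} we prove a recursion for the classes of positroid varieties. In Section~\ref{SS:proof} we use this recursion to reduce Theorem~\ref{T:operator} to the case $u=e$, where it is the duality between opposite Schubert bases.

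\subsection{Cyclic symmetry}\label{SS:cyclic}

Introduce variables $p_1,\dots,p_n$ with $q_j=p_j/p_{j+1}$, and set
\[
 \cM\ \coloneqq\ QK_T(\Fln)\otimes_{R[q]}F[p_1^{\pm1},\dots,p_n^{\pm1}]\,.
\]
This ring contains $QK_T(\Fln)$. For $y\in\hS$, write $y(j)=w(j)+n\epsilon_j$ with $w\in S_n$ and $\epsilon\in\ZZ^n$. We identify $\langle y\rangle$ with $p^\epsilon\cO^w$. These elements form an $F$-basis of $\cM$. Setting $p_*\coloneqq p_{k+1}\dotsb p_n$, Equation~\eqref{E:wd} becomes
\begin{equation}\label{E:fu}
 \langle fu\rangle\ =\ p_*\,q^{d(u,f)}\,\cO^{w(u,f)}\qquad\text{for }f\in\cA(u)\,.
\end{equation}

Reduction modulo $n$ is a homomorphism $\hS\to S_n$. Through it, $\hS$ acts on $F$ and on $K_T(\Gr)$. Reading the indices of the $t_i$ modulo $n$, formula~\eqref{E:delta} defines operators $\delta_i$ for all $i\in\ZZ/n\ZZ$ on any $F$-vector space with a semilinear action of $\hS$. They satisfy $\tau\delta_i\tau^{-1}=\delta_{i+1}$.

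\begin{lemma}\label{L:action}
The left action of $S_n$ extends to a semilinear action of $\hS$ on $\cM$ that commutes with the $p_j$, and in which the kernel of $\hS\to S_n$ acts by multiplications by elements of $\cM$. The resulting operators $\tau$ and $\delta_i$ act on the elements $\langle y\rangle$ as in Section~\ref{S:sorting}.
\end{lemma}

\begin{proof}
The kernel is free abelian on $\theta_1,\dots,\theta_n$, where $\theta_a$ adds $n$ to the integers congruent to $a$ and fixes the others. We have $\hS=\ZZ^n\rtimes S_n$, with $\sigma\theta_a\sigma^{-1}=\theta_{\sigma(a)}$ and $\tau=\theta_1c$.

Set $\Theta_1\coloneqq p_n\cO^c$. Proposition~\ref{P:inputs}(2) says that
\begin{equation}\label{E:seidel}
 \Theta_1\star c(\langle y\rangle)\ =\ \langle\tau y\rangle\qquad\text{for all }y\in\hS\,.
\end{equation}
In particular, multiplication by $\Theta_1$ is bijective. The variety $X^c$ consists of the flags whose hyperplane is $\langle e_2,\dots,e_n\rangle$, so $\Theta_1$ is fixed by the stabilizer of $1$ in $S_n$. We may therefore define $\Theta_a\coloneqq\sigma(\Theta_1)$ for any $\sigma$ with $\sigma(1)=a$.

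Let $\theta_a$ act as multiplication by $\Theta_a$. These operators are invertible and commute, and by Proposition~\ref{P:inputs}(1) they satisfy $\sigma\theta_a\sigma^{-1}=\theta_{\sigma(a)}$. This defines the action. By~\eqref{E:seidel}, $\tau\langle y\rangle=\langle\tau y\rangle$. Equation~\eqref{E:sort} holds for $1\le i<n$ by~\eqref{E:deltaO}, and then for $i=0$ by conjugating with $\tau$.
\end{proof}

\subsection{A recursion for positroid classes}\label{SS:bridges}

Fix $1\le i<n$ and write $s\coloneqq s_i$ and $\kappa\coloneqq\kappa_i$. For $h\in\hS$, set
\[
 h^+\coloneqq\min(h,hs)\qquad\text{and}\qquad h^-\coloneqq\min(h,sh)\,.
\]
For $x\in\CC$, let $U^+(x)\in GL(V)$ send $e_{i+1}$ to $e_{i+1}+xe_i$, and let $U^-(x)$ send $e_i$ to $e_i+xe_{i+1}$, each fixing the remaining basis vectors. The next lemma is a form of the bridge construction for positroid cells, which goes back to the parametrizations in~\cite{Po2}.

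\begin{lemma}\label{L:bridge}
Let $h\in\cB$ and fix a sign $\pm$. If $h^\pm=h$, then $\Pi_h$ is stable under every $U^\pm(x)$. If $h^\pm<h$, then $(H,x)\mapsto U^\pm(x)H$ is a birational morphism $\Pi_h\times\CC\to\Pi_{h^\pm}$.
\end{lemma}

\begin{proof}
Let $H\in\Pi_h^\circ$ and $H'\coloneqq U^+(x)H$, so that $M_{H'}=U^+(x)M_H$. The operator $U^+(x)$ preserves every $V_{\le b}$, and it preserves $V_{\ge a}$ unless $a\equiv i{+}1$. By~\eqref{E:rank}, $f_{H'}$ is either $h$ or $hs$. If $hs>h$, then $H'\in\Pi_h$ in both cases, which proves the first statement.

Suppose that $hs<h$, and set $b\coloneqq h(i{+}1)<h(i)$. By~\eqref{E:rank}, the image of $M_H\cap V_{[i,b]}$ in $V_{\ge i}/V_{\ge i+2}$ is the line spanned by $e_{i+1}$. The image of $M_{H'}\cap V_{[i,b]}$ is then spanned by $e_{i+1}+xe_i$. Thus $H'$ determines $x$, and hence also $H$. We obtain an injective morphism $\Pi_h^\circ\times\CC\to\Pi_{hs}$. As both varieties are irreducible of the same dimension, it is birational.

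For $U^-$, every $V_{\ge a}$ is preserved, as is $V_{\le b}$ unless $b\equiv i$. Hence $f_{H'}$ is $h$ or $sh$. When $sh<h$, set $a\coloneqq h^{-1}(i)>h^{-1}(i{+}1)$. The image of $M_{H'}\cap V_{[a,i+1]}$ in $V_{\le i+1}/V_{\le i-1}$ is spanned by $e_i+xe_{i+1}$, and we conclude in the same way.
\end{proof}

\begin{proposition}\label{P:recursion}
For every $h\in\hS$, we have
\begin{equation}\label{E:recursion}
 \kappa\,(P_h-sP_h)\ =\ P_{h^+}-sP_{h^-}\,.
\end{equation}
\end{proposition}

\begin{proof}
There are two cases.\smallskip

\noindent\textit{(1) The permutation $h$ is bounded.}
Let $\cZ^\pm\subset\Gr\times\PP^1$ be the closure of the set of pairs $(U^\pm(x)H,x)$ with $H\in\Pi_h$ and $x\in\CC$. This is an integral $T$-stable scheme, where $T$ acts on $x$ with weight $(t_i/t_{i+1})^{\pm1}$. It is flat over $\PP^1$, and its fiber over $0$ is $\Pi_h$. Let $Z^\pm$ be its scheme-theoretic fiber over $\infty$.

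We claim that the projection $\varphi$ to $\Gr$ satisfies $\varphi_*[\cO_{\cZ^\pm}]=P_{h^\pm}$. If $h^\pm=h$, then $\cZ^\pm=\Pi_h\times\PP^1$ and this is clear. Otherwise, Lemma~\ref{L:bridge} shows that $\varphi$ maps $\cZ^\pm$ birationally onto the normal variety $\Pi_{h^\pm}$, so that $\varphi_*\cO_{\cZ^\pm}=\cO_{\Pi_{h^\pm}}$. The fibers of $\Gr\times\PP^1\to\Gr$ have dimension one, so $R^j\varphi_*$ vanishes on coherent sheaves for $j\ge2$. Hence $R^1\varphi_*\cO_{\cZ^\pm}$ is a quotient of $R^1\varphi_*\cO_{\Gr\times\PP^1}=0$. This proves the claim.

For the sign $+$, we have $1=\kappa[\cO_0]+(1-\kappa)[\cO_\infty]$ in $K_T(\PP^1)\otimes_RF$. For the sign $-$, the two coefficients are exchanged. Pulling back to $\cZ^\pm$ and pushing forward to $\Gr$ gives
\begin{equation}\label{E:two}
 P_{h^+}=\kappa P_h+(1-\kappa)[\cO_{Z^+}]\qquad\text{and}\qquad P_{h^-}=(1-\kappa)P_h+\kappa[\cO_{Z^-}]\,.
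\end{equation}
On $\langle e_i,e_{i+1}\rangle$ we have the matrix identity
\[
 \begin{pmatrix}1&x\\0&1\end{pmatrix}=
 \begin{pmatrix}1&0\\x^{-1}&1\end{pmatrix}
 \begin{pmatrix}0&1\\1&0\end{pmatrix}
 \begin{pmatrix}1&0\\-x&1\end{pmatrix}
 \begin{pmatrix}-x^{-1}&0\\0&x\end{pmatrix}.
\]
Since $\Pi_h$ is $T$-stable, $U^+(x)\Pi_h=U^-(x^{-1})\,s\,U^-(-x)\Pi_h$ for $x\ne0$. The factor $U^-(x^{-1})$ is regular at $x=\infty$, where it is the identity. By uniqueness of flat limits, $Z^+=sZ^-$. Applying $s$ to the second equation in~\eqref{E:two} now gives $sP_{h^-}=\kappa\,sP_h+(1-\kappa)[\cO_{Z^+}]$. Subtracting this from the first gives~\eqref{E:recursion}.\smallskip

\noindent\textit{(2) The permutation $h$ is not bounded.}
Here $P_h=0$. If neither $hs$ nor $sh$ is bounded, then every term of~\eqref{E:recursion} vanishes. Suppose that one of them, call it $g$, is bounded. Multiplying $g$ by $s$ destroys boundedness, so $g(a)\in\{a,a{+}n\}$ for some $a\in\{i,i{+}1\}$.

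Let $H\in\Pi_g^\circ$. If $g(a)=a$, then $e_a\in H$. If $g(a)=a{+}n$, then $H$ lies in the span of the other basis vectors. In either case, $M_H$ is the direct sum of a subspace supported on the indices congruent to $a$ and a subspace supported on the remaining indices. The permutation $s$ is increasing on each of these two sets of indices, and therefore $f_{sH}=sgs$. The same argument applies to $sgs$, so $s\Pi_g=\Pi_{sgs}$.

As $\{g,sgs\}=\{hs,sh\}$, both $hs$ and $sh$ are bounded, and $P_{hs}=sP_{sh}$. Both are less than $h$ because $\cB$ is a lower order ideal. Thus the right side of~\eqref{E:recursion} vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{T:operator}}\label{SS:proof}

Let $\hS$ act diagonally on $K_T(\Gr)\otimes_R\cM$. This action is semilinear, so it gives operators $\delta_i$ on the tensor product. By~\eqref{E:delta},
\begin{equation}\label{E:Leibniz}
 \bd_i(P\otimes m)\ =\ s_iP\otimes\bd_im\ +\ \bigl(\kappa_i(P-s_iP)+s_iP-P\bigr)\otimes m\,.
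\end{equation}
Let $\{\eta_I\}$ be the basis of $K_T(\Gr)$ that is dual to $\{\cO^I\}$ under the pairing $(\alpha,\beta)\mapsto\chi(\alpha\beta)$. For $m$ in the $\ZZ$-span of the $\langle y\rangle$, define
\[
 \Delta(m)\coloneqq p_*\sum_I\eta_I\otimes(\cO^{v_I}\star m)
 \qquad\text{and}\qquad
 \Omega(m)\coloneqq\sum_{g\in\cB}\xi_g\otimes\delta_gm\,.
\]
We claim that
\begin{equation}\label{E:goal}
 \Delta(\cO^u)\ =\ \Omega(\cO^u)\qquad\text{for all }u\in S_n\,.
\end{equation}
This implies the theorem. Indeed, apply $P\otimes m\mapsto\chi(\gamma P)\,m$ to both sides. The left side becomes $p_*\,\cO^u\star\pi^*\gamma$. By Lemma~\ref{L:sorting} and~\eqref{E:fu}, the right side becomes $p_*$ times the sum in Theorem~\ref{T:operator}. We prove~\eqref{E:goal} in four steps.\smallskip

\noindent\textit{(1) The map $\Delta$ commutes with $\tau$ and the $\delta_i$.}
The formula for $\Delta$ defines an $F$-linear map on all of $\cM$. The pairing on $K_T(\Gr)$ is $S_n$-equivariant, so $\sum_I\eta_I\otimes\cO^I$ is $S_n$-invariant. By Proposition~\ref{P:inputs}(1), $\Delta$ commutes with $S_n$. It also commutes with each $\theta_a$, which acts trivially on $K_T(\Gr)$ and by a multiplication on $\cM$. Hence it commutes with $\hS$ and with the $\delta_i$.\smallskip

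\noindent\textit{(2) The map $\Omega$ commutes with $\tau$ and the $\delta_i$.}
By~\eqref{E:interval} and the definition of $\xi_g$,
\[
 \Omega(m)\ =\ \sum_{h\in\hS}P_h\otimes\bd_hm\,.
\]
The shift $e_a\mapsto e_{a+1}$ of $V[z,z^{-1}]$ carries $M_H$ to $M_{cH}$, so $cP_h=P_{\tau h\tau^{-1}}$. As $\tau\bd_h=\bd_{\tau h\tau^{-1}}\tau$, the map $\Omega$ commutes with $\tau$.

Let $1\le i<n$, and use the notation of Section~\ref{SS:bridges}. The product $\bd_i\bd_h$ equals $\bd_{sh}$ if $sh>h$ and equals $-\bd_h$ otherwise, and similarly for $\bd_h\bd_i$. Therefore
\[
 \Omega(\bd_im)\ =\ \sum_h(P_{h^+}-P_h)\otimes\bd_hm\,,
\]
while~\eqref{E:Leibniz} gives
\[
 \bd_i\,\Omega(m)\ =\ \sum_h\Bigl((sP_{h^-}-sP_h)+\kappa(P_h-sP_h)+sP_h-P_h\Bigr)\otimes\bd_hm\,.
\]
These two sums agree term by term, by Proposition~\ref{P:recursion}. Conjugating by $\tau$ gives the case $i=0$.\smallskip

\noindent\textit{(3) Equation~\eqref{E:goal} holds for $u=e$.}
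For $g\in\cB$, set $I(g)\coloneqq g([n])\cap[n]$, which has $k$ elements by~\eqref{E:balls}. The other elements of $g([n])$ are the numbers $a{+}n$ for $a\in[n]\smallsetminus I(g)$. By Lemma~\ref{L:identity}, $\delta_g\langle e\rangle=\langle g^\uparrow\rangle=p_*\cO^{v_{I(g)}}$. Thus
\[
 \Omega(\cO^e)\ =\ p_*\sum_I\eta'_I\otimes\cO^{v_I}\,,\qquad\text{where}\quad\eta'_I\coloneqq\sum_{I(g)=I}\xi_g\,.
\]
If $H\in\Pi_g^\circ$ and $b\in[n]$, then~\eqref{E:rank} with $a=1$ gives $\dim(H\cap\langle e_1,\dots,e_b\rangle)=\#(I(g)\cap[b])$. Hence $Y_I$ is the union of the $\Pi_g^\circ$ with $I(g)\le I$. By Lemma~\ref{L:union}, $\cO_I=\sum_{J\le I}\eta'_J$. By~\eqref{E:pairing}, we also have $\cO_I=\sum_{J\le I}\eta_J$. Thus $\eta'_I=\eta_I$ for all $I$, and so $\Omega(\cO^e)=\Delta(\cO^e)$.\smallskip

\noindent\textit{(4) Equation~\eqref{E:goal} holds for all $u$.}
Define $g\in\hS$ by $g(j)\coloneqq u(j)+nj$ for $j\in[n]$. Then $g=g^\uparrow$, so Lemma~\ref{L:identity} gives
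\[
 \delta_g\,\cO^e\ =\ p_1p_2^2\dotsb p_n^n\,\cO^u\,.
\]
By (1) and (2), both $\Delta$ and $\Omega$ commute with $\delta_g$. They also commute with multiplication by the $p_j$. Applying $\delta_g$ to the equality in (3) and cancelling the monomial gives~\eqref{E:goal}.\hfill$\Box$

\end{document}
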